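\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\title[On the classification of flat bundles over tori]{On the topological classification of flat bundles over tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Rep}{Rep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
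\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Let $G$ be any Lie group. We prove that every rationally trivial principal $G$--bundle over the $n$--torus agrees over the $2$--skeleton with a flat bundle, and that a flat bundle is determined topologically by its restriction to the $2$--skeleton. For $G$ compact and connected this gives the image and the fibres of the map $\pi_0(\Rep(\bZ^n,G))\to[\bT^n,BG]$ for all $n$: the flat bundles are enumerated by an explicit set of alternating forms with values in $\pi_1(G)$.
\end{abstract}

\maketitle

\section{Introduction}

A commuting $n$--tuple in a Lie group $G$ is a homomorphism $\rho:\bZ^n\to G$, and hence the holonomy of a flat principal $G$--bundle $P_\rho$ over the torus $\bT^n$. Conjugating or deforming $\rho$ does not change the topological type of $P_\rho$, so there is a map
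$$\Psi^G_{\bT^n}:\pi_0(\Rep(\bZ^n,G))\to[\bT^n,BG]$$
(see \cite{AC}). Its image tells us which bundles are flat, and its fibres tell us when two flat bundles are isomorphic. Neither the source nor the target is easy to describe. Borel \cite{Borel} showed that torsion in the cohomology of a compact connected group produces commuting tuples which lie in no torus. For $n\le 3$ the resulting components were analysed by Borel--Friedman--Morgan \cite{BFM} and Kac--Smilga \cite{KS}. The target involves more and more of the homotopy groups of $G$ as $n$ grows.

\medskip

Answers valid for all $n$ are known for two families of groups. Auslander and Szczarba (\cite{AS}, Theorem 3.3) proved that a flat real vector bundle over a torus is determined by its rank, $w_1$ and $w_2$. Adem and Cheng \cite{ACh2} proved that $\Psi^{PU(m)}_{\bT^n}$ is injective, that flat $PU(m)$--bundles are determined by a class in $H^2(\bZ^n,\bZ/m\bZ)$, and that the classes which occur are singled out by a divisibility condition. See also Chirvasitu \cite{Chi} for the uniqueness statement.

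\medskip

In this paper we treat all Lie groups, connected or not. Isomorphisms of bundles are topological, and need not preserve connections. Call a $G$--bundle over $\bT^n$ \textbf{rationally trivial} if, on some finite cover, its structure group reduces to the identity component $G^0$ and its real characteristic classes of positive degree vanish. When $G$ is compact every flat bundle has this property. Our main results are the following.

\begin{theoremA}
Let $G$ be a Lie group. Every rationally trivial $G$--bundle over $\bT^n$ is isomorphic over the $2$--skeleton to a flat bundle.
\end{theoremA}

\begin{theoremB}
Let $G$ be a Lie group and $X$ a connected CW--complex with $\pi_1(X)\cong\bZ^n$. Two flat $G$--bundles over $X$ are isomorphic if and only if they are isomorphic over the $2$--skeleton.
\end{theoremB}

Thus every rationally trivial bundle over a torus has exactly one flat bundle as its model in dimension two. For compact connected groups the models can be listed. Let $K$ be a compact, simple, simply connected group with centre $Z=P^\vee/Q^\vee$, the quotient of the coweight lattice by the coroot lattice. The invariant inner product $\langle\ ,\ \rangle$ for which short coroots have square length $2$ induces a pairing $b:Z\times Z\to\bQ/\bZ$. We regard classes in $H^2(\bZ^n,A)$ as alternating forms with values in $A$. For a form $\alpha$ with values in the roots of unity, or in $\bQ/\bZ$, let $\sigma(\alpha)$ be the square root of the index of its radical in $\bZ^n$. This is the invariant used in \cite{ACh2}.

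\begin{definition}\label{def:adm}
A form $\beta=(\beta_{ij})\in H^2(\bZ^n,Z)$ is \textbf{admissible} if
\begin{enumerate}
\item[(i)] $b(\beta_{ij},\beta_{kl})-b(\beta_{ik},\beta_{jl})+b(\beta_{il},\beta_{jk})=0$ for all $i<j<k<l$;
\item[(ii)] $\sigma(\chi\circ\beta)$ divides $\dim V$ for every irreducible representation $V$ of $K$, where $\chi$ is the central character of $V$.
\end{enumerate}
\end{definition}

\begin{theoremC}
Let $G$ be compact and connected, and let $K_1\times\dots\times K_t$ be the universal cover of $[G,G]$, with each $K_j$ simple. Let $X$ be a connected CW--complex with $\pi_1(X)\cong\bZ^n$. The obstruction class in $H^2(X,\pi_1(G))$ identifies the set of isomorphism classes of flat $G$--bundles over $X$ with the set of
$$\beta\in H^2(\bZ^n,\pi_1([G,G]))\subset\prod_jH^2(\bZ^n,Z(K_j))$$
all of whose components are admissible.
\end{theoremC}

The admissible forms are made explicit for each simple type in Section 2. For $K=SU(m)$ we recover the enumeration in \cite{ACh2}. We also deduce that for $n\le4$ the vanishing of the real characteristic classes is equivalent to flatness (Corollary \ref{cor:four}). Theorem B fails for finite cyclic and for torsion--free nilpotent fundamental groups (Example \ref{ex:sharp}).

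\medskip

Condition (i) is the vanishing of the fractional instanton number, which 't~Hooft \cite{tH} introduced for $SU(m)$ on $\bT^4$. Almost commuting unitary matrices in any number were constructed by van Baal \cite{vB} and studied in \cite{ACh1}. The proof of Theorem B rests on the fact that a flat bundle of flag manifolds over a torus always has a section (Theorem \ref{thm:flag}). This allows us to change one member of a commuting tuple at a time, and as a result no homotopy group of $G$ beyond $\pi_3$ is needed. The use of centralizers and of symmetries of the alcove comes from \cite{Borel} and \cite{BFM}. Lemma \ref{lem:witt} adapts the classical proof of Witt's theorem, and the passage to compact groups is a weak form of a theorem of Pettet--Souto \cite{PS}.

\section{Almost Commuting Elements and Characteristic Classes}

In this section we prove Theorem A. Throughout the paper $\Gamma=\bZ^n$ and $\bT^n=\bR^n/\Gamma$. We write $e_1,\dots,e_n$ for a basis of $\Gamma$, which we change freely, and $x_1,\dots,x_n$ for the dual basis of $H^1(\bT^n,\bZ)$. A \textbf{hyperplane} is a direct summand of $\Gamma$ of rank $n-1$. By cellular approximation, being isomorphic over the $2$--skeleton does not depend on the cell structure.

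\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $\Gamma/\Delta$ is generated by $d$ elements, then $\Gamma$ has a basis with all but at most $d$ of its members in $\Delta$.
\item If $M$ is a lattice with a basis permuted by $\Gamma$, then $H^*(\bT^n,M)$ is torsion--free, and a class which vanishes on a finite cover is zero.
\item Let $N$ be a compact Lie group with abelian Lie algebra $\mathfrak a$. An $N$--bundle over $\bT^n$ is flat if it is rationally trivial, or if its monodromy fixes no nonzero vector of $\mathfrak a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from the theory of elementary divisors. In (2), $H^*(\bT^n,M)$ is the integral cohomology of a disjoint union of tori, and the last assertion follows by transfer. In (3), the curvature of a connection is a closed form with values in the local system $\mathfrak a$, and it can be changed by any exact form. In the first case its class vanishes on a finite cover. In the second case $\mathfrak a\otimes\bC$ is a sum of nontrivial characters of $\Gamma$, so $H^2(\bT^n,\mathfrak a)=0$.
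\end{proof}

Given an alternating form $\alpha$ with central values, a tuple $(A_1,\dots,A_n)$ is $\alpha$--\textbf{commuting} if $[A_i,A_j]=\alpha_{ij}$. We recall the following from \cite{ACh2}, Section 2.

\begin{proposition}\label{prop:svn}
Let $\alpha$ take values in the roots of unity. Irreducible $\alpha$--commuting tuples of unitary matrices exist and have size $\sigma(\alpha)$. Any two are conjugate after their members are multiplied by suitable scalars.
\end{proposition}

Now let $\hat\Gamma$ be a central extension of $\Gamma$ by $\{\pm1\}$ whose commutator form $\omega$ has rank $2k$. Representations of $\hat\Gamma$ will always preserve an inner product and send $-1$ to $-I$, so that they correspond to $\omega$--commuting tuples. In a suitable basis $\omega=x_1x_2+\dots+x_{2k-1}x_{2k}$. An irreducible complex representation is then a tensor product $U_1\otimes\dots\otimes U_k$, where $U_i$ is an anticommuting pair of $2\times2$ matrices representing $e_{2i-1},e_{2i}$, and the remaining generators act by scalars. It is self--dual exactly when each $U_i$ is self--dual and the scalars are $\pm1$. We will use the pairwise anticommuting matrices
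$$\sD=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \sS=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \sR=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Call a real or quaternionic representation \textbf{basic} if its complexification, respectively its underlying complex representation, is irreducible.

\begin{lemma}\label{lem:reps}
\begin{enumerate}
\item Basic real representations exist, and every real representation can be deformed to a sum of basic ones. If $k\ge1$ the same holds for quaternionic representations.
\item Any two self--dual irreducible complex representations become isomorphic over some hyperplane.
\item The determinant of a self--dual irreducible complex representation is trivial if $k\ge2$. If $k=1$ it is trivial on $-1$ and on the lifts of $e_3,\dots,e_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pair $(\sD,\sS)$ is real and the pair $(\sqrt{-1}\,\sD,\sqrt{-1}\,\sS)$ is quaternionic, and tensor products give the basic representations. An irreducible real or quaternionic representation which is not basic is obtained from a complex irreducible $U$ by restricting or extending scalars. Twisting by a path of characters of $\Gamma$ deforms $U$ to one of real, respectively quaternionic, type. This proves (1). In (2) the representations differ by a character of $\Gamma$, which has finite order because both determinants take values in $\{\pm1\}$. It is trivial on a hyperplane by Lemma \ref{lem:basic}(1). Part (3) is read off from the tensor decomposition.
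\end{proof}

The group $O(m)$ acts on the Clifford algebra, and hence on $Pin(m)$ and $Spin(m)$. Let $z\in SO(m)$ be an involution with $(-1)$--eigenspace $V^-$. Its lifts $\tilde z\in Spin(m)$ are the products of orthonormal bases of $V^-$, so
\begin{equation}\label{eq:sign}
A(\tilde z)=\det(A|_{V^-})\,\tilde z\qquad\text{for all $A\in O(m)$ commuting with $z$.}
\end{equation}
For $u\in\bF_2^m$ let $\epsilon_u$ be the diagonal matrix with entries $(-1)^{u_i}$. If $u$ has even weight, \eqref{eq:sign} gives $\epsilon_w(\tilde\epsilon_u)=(-1)^{u\cdot w}\tilde\epsilon_u$.

\medskip

For the rest of this section $K$ is compact, simple and simply connected, with centre $Z$. A pinning gives $\Aut(K)=(K/Z)\rtimes\Out(K)$. Over the $2$--skeleton, an $\Aut(K)$--bundle $P$ on $\bT^n$ is classified by its monodromy $\psi:\Gamma\to\Out(K)$ and by the obstruction $\beta\in H^2(\bT^n,Z)$ to lifting it to $K\rtimes\Out(K)$. Here the coefficients are twisted by $\psi$. If $P$ is flat and $g_i\in K\rtimes\Out(K)$ lifts the holonomy of $e_i$, then $\beta$ is represented by the cellular cochain $([g_i,g_j])$. Let $p(P)\in H^4(\bT^n,\bR)$ be the Chern--Weil class of $\frac12\langle\ ,\ \rangle$. We use that $\pi_2(K)=0$, and that $p$ takes the values $\pm1$ on the generators of $\pi_4(BK)\cong\bZ$ (Bott \cite{Bott}).

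\begin{lemma}\label{lem:inst}
The class $\beta$ lifts to $\lambda\in H^2(\bT^n,P^\vee)$, and for any lift
$$p(P)\equiv\tfrac12\langle\lambda,\lambda\rangle\mod H^4(\bT^n,\bZ).$$
\end{lemma}
\begin{proof}
The obstruction to lifting is a torsion class in $H^3(\bT^n,Q^\vee)$. It vanishes by Lemma \ref{lem:basic}(2), since $\psi$ permutes the simple coroots. Let $T$ be the maximal torus of $K/Z$. Then $\lambda$ is the Chern class of a $(T\rtimes\Out(K))$--bundle with monodromy $\psi$. The induced $\Aut(K)$--bundle $P'$ has invariants $(\psi,\beta)$, and $p(P')=\frac12\langle\lambda,\lambda\rangle$. The bundles $P$ and $P'$ are isomorphic over the $2$--skeleton, hence over the $3$--skeleton, and $p(P)-p(P')$ is the image of the obstruction in $H^4(\bT^n,\pi_3(K))$ to extending the isomorphism.
\end{proof}

For trivial $\psi$, condition (i) of Definition \ref{def:adm} says precisely that $\frac12\langle\lambda,\lambda\rangle$ is integral. In particular it is independent of the basis.

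\begin{proposition}\label{prop:inner}
For an alternating form $\beta$ with values in $Z$, the following are equivalent:
\begin{enumerate}
\item[(a)] $K$ contains a $\beta$--commuting tuple;
\item[(b)] $\beta$ is the obstruction class of a rationally trivial $K/Z$--bundle over $\bT^n$;
\item[(c)] $\beta$ is admissible.
\end{enumerate}
\end{proposition}
\begin{proof}
Chern--Weil theory gives (a)$\Rightarrow$(b). Assume (b). Then (i) follows from Lemma \ref{lem:inst}. An irreducible representation of dimension $d$ with central character $\chi$ gives a rationally trivial $PU(d)$--bundle. Since $H^3(\bT^n,\bZ)$ is torsion--free, this is the projectivization of a vector bundle $\mathcal V$, and $c_1(\mathcal V)/d$ reduces to $\pm\chi\circ\beta$ modulo $\bZ$. The class $ch(\mathcal V)e^{-c_1(\mathcal V)/d}$ is a characteristic class of the projective bundle, so
$$ch(\mathcal V)=d\,e^{c_1(\mathcal V)/d}.$$
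In a suitable basis $c_1(\mathcal V)/d=\sum a_ix_{2i-1}x_{2i}$ with $a_i\in\bQ$, and $\sigma(\chi\circ\beta)$ is the product of the denominators of the $a_i$. The Chern character is integral on a torus, so $d\prod_{i\in I}a_i\in\bZ$ for every set $I$. For each prime, take $I$ to be the set of $i$ for which it divides the denominator of $a_i$. This gives (ii).

We prove (c)$\Rightarrow$(a) type by type. There is nothing to prove if $Z=0$.

\smallskip
\noindent\emph{$SU(m)$ and $Sp(r)$.} By (ii), $\sigma(\beta)$ divides $m$, respectively $2r$. For $SU(m)$, take a sum of irreducible tuples and rescale its members to have determinant one. For $Sp(r)$ and $\beta\ne0$, take a sum of basic quaternionic representations.

\smallskip
\noindent\emph{$Spin(2r+1)$.} The spin representation has dimension $2^r$, so $\beta$ has rank at most $2r$. The vectors of even weight in $\bF_2^{2r+1}$ form a nondegenerate alternating space of dimension $2r$. Hence there are such vectors $u_i$ with $u_i\cdot u_j=\beta_{ij}$, and we take the elements $\tilde\epsilon_{u_i}$.

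\smallskip
\noindent\emph{$E_6$ and $E_7$.} Here $Z$ has prime order and $b\ne0$, so (i) forces $\beta$ to have rank at most $2$. We need only a pair with a given commutator, and every element of a compact connected semisimple group is a commutator \cite{Goto}.

\smallskip
\noindent\emph{$Spin(2r)$, $r\ge4$.} The centre is generated by the coweights $\varpi=(\frac12,\dots,\frac12)$ and $v=(1,0,\dots,0)$, and $2\varpi\in\{0,v\}$ in $Z$. In a suitable basis $\beta$ therefore lifts to
$$\lambda=\mu\varpi+\nu v,\qquad \mu=\mu_1+\dots+\mu_k,\quad \mu_i=x_{2i-1}x_{2i},\quad\nu\in H^2(\bT^n,\bZ).$$
Condition (ii) for the vector representation says that $2^k$ divides $2r$, and (i) reads
\begin{equation}\label{eq:D}
\mu\nu\equiv\frac r2\sum_{i<j}\mu_i\mu_j\pmod 2 .
\end{equation}
From now on we work modulo $2$. The automorphism of $K$ given by a reflection exchanges $\varpi$ and $\varpi+v$, so it suffices to realize one of $\nu$ and $\nu+\mu$.

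If $k=0$, a half--spin representation shows that $\nu$ has rank at most $2r-2$. It is realized in $Spin(2r-1)$.

If $k=1$, by \eqref{eq:D} we may take $\nu=x_1y_1+x_2y_2$, with $y_1,y_2$ in the span of $x_3,\dots,x_n$. Write $\bR^{2r}$ as a sum of planes on which $(A_1,A_2)$ is $(\sD,\sR)$, $(\sR,\sD)$ or $(\sD,\sS)$, with multiplicities $(1,1,r-2)$ for odd $r$ and $(2,2,r-4)$ for even $r$. Then $A_1,A_2\in SO(2r)$, and the commutator of their lifts is $\varpi$ or $\varpi+v$. For $j\ge3$ let $A_j$ be $(-1)^{y_1(e_j)}$ on a fixed plane of the first kind, $(-1)^{y_2(e_j)}$ on a fixed plane of the second kind, and $1$ on the other planes. By \eqref{eq:sign} the lifts realize $\nu$ or $\nu+\mu$.

If $k=2$, \eqref{eq:D} says that $\nu$ involves only $x_1,\dots,x_4$ and that $\mu\nu=\frac r2\mu_1\mu_2$. Let $\mathcal S$ be the set of forms $\tau$ on $\bF_2^4$ such that $\tau$ and $\mu+\tau$ both have rank $2$. Its elements correspond to the nondegenerate planes of the symplectic space $(\bF_2^4,\mu)$, so $|\mathcal S|=20$. It lies in the set $\{\tau:\mu\tau\ne0\}$, which has $32$ elements. If $\mu\nu'=0$, then $\nu'+\mathcal S$ lies in the same set and so meets $\mathcal S$. Thus $\nu'$ is a sum of two elements of $\mathcal S$. As $r/2\ge2$, it follows that $\nu=\tau_1+\dots+\tau_{r/2}$ with $\tau_i\in\mathcal S$. The group $Spin(4)=SU(2)\times SU(2)$ contains a tuple with commutator form $(\mu+\tau_i,\tau_i)=\mu\varpi+\tau_iv$. Now apply the homomorphism $Spin(4)^{r/2}\to Spin(2r)$.

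If $k\ge3$, then $4$ divides $r$ and \eqref{eq:D} becomes $\mu\nu=0$. Any monomial $x_ax_b$ is disjoint from some $\mu_i$. Unless it is itself one of the $\mu_j$, its coefficient in $\nu$ is that of $x_ax_b\mu_i$ in $\mu\nu$, and so is zero. The coefficients of $\mu_i\mu_j$ in $\mu\nu$ then show that $\nu\in\{0,\mu\}$. A sum of $2r/2^k$ basic real representations with commutator form $\mu$ lies in $SO(2r)$ by Lemma \ref{lem:reps}(3). Its lift has an admissible commutator form, by (a)$\Rightarrow$(c), and therefore realizes $0$ or $\mu$.
\end{proof}

The proof shows that the admissible forms are as follows.
$$\begin{array}{ll}
SU(m)&\sigma(\beta)\text{ divides }m\\
Sp(r)&\sigma(\beta)\text{ divides }2r\\
Spin(2r+1)&\operatorname{rank}\beta\le2r\\
Spin(2r),\ r\ge4\quad&2^k\text{ divides }2r,\ \eqref{eq:D}\text{ holds, and }\operatorname{rank}(\nu\bmod2)\le2r-2\text{ if }k=0\\
E_6,\ E_7&\operatorname{rank}\beta\le2
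\end{array}$$

\begin{proposition}\label{prop:outer}
Theorem A holds for $G=\Aut(K)$.
\end{proposition}
\begin{proof}
Let $(\psi,\beta)$ be the invariants of a rationally trivial bundle. By Proposition \ref{prop:inner} we may assume that $\psi$ is nontrivial. Abelian subgroups of $\Out(K)$ are cyclic, so we can arrange that $\psi(e_1)=\theta\ne1$ and $\psi(e_i)=1$ for $i\ge2$. With $\bT'$ the subtorus spanned by $e_2,\dots,e_n$, the cellular cochain complex gives
$$H^2(\bT^n,Z)=H^2(\bT',Z^\theta)\oplus x_1H^1(\bT',Z/(1-\theta)Z).$$
If $Z^\theta=0$ this group vanishes, and $\psi$ itself is the required holonomy. Otherwise $K$ is $SU(2r)$ or $Spin(2r)$, $\theta$ has order two, and so do the groups $Z^\theta$ and $Z/(1-\theta)Z$. Their generators are represented by coweights $a$ and $a'$ with $\theta a=a$ and $\langle a,a'\rangle=\frac12$. So $\beta$ lifts to $\lambda=\nu a+x_1\delta a'$, with $\nu$ and $\delta$ integral classes on $\bT'$. The part of $\frac12\langle\lambda,\lambda\rangle$ involving $x_1$ is $\frac12x_1\delta\nu$. By Lemma \ref{lem:inst}, $\delta\nu\equiv0$ modulo $2$. We now reduce $\nu$ and $\delta$ modulo $2$.

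Suppose $\delta=0$. The form $\nu a$ on $\bT'$ is admissible by Proposition \ref{prop:inner}. By the table it is also admissible for the fixed group $K^\theta$, which is $Sp(r)$ or $Spin(2r-1)$. Take $g_1=\theta$, and take $g_2,\dots,g_n$ to be a $\nu a$--commuting tuple in $K^\theta$.

Suppose $\delta\ne0$. In a suitable basis $\delta=x_2$, and $\nu$ is $0$ or $x_2x_3$. It suffices to treat $\nu=x_2x_3$, since we can then replace $g_3$ by $1$. We set $g_i=1$ for $i>3$.

For $SU(2r)$ write $\bC^{2r}=\bC^2\oplus\bH^{r-1}$. Let $(J,A_2,A_3)$ be (complex conjugation, $\sD,\sR$) on $\bC^2$ and (the quaternionic structure, $\sqrt{-1}\,\sD,\sqrt{-1}\,\sS$) on each copy of $\bH$. The antiunitary operator $J$ commutes with $A_2$ and $A_3$, which anticommute and have determinants $-1$ and $1$. Let $g_1$ induce conjugation by $J$, and let $g_2=e^{\pi\sqrt{-1}/2r}A_2$ and $g_3=A_3$. Then $[g_1,g_2]$ generates $Z$, $[g_1,g_3]=1$ and $[g_2,g_3]=-I$.

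For $Spin(2r)$ let $(A_1,A_2)$ be $(\sR,\sD)$ on $r-1$ planes. On the last plane let it be $(\sD,\sR)$ for odd $r$ and $(\sD,\sS)$ for even $r$. Then $\det A_1=-1$ and $\det A_2=1$. Let $A_3$ be $-1$ on the first plane and $1$ on the others. Let $g_1$ induce the same automorphism as $A_1$, and let $g_2,g_3$ lift $A_2,A_3$. Then $[g_1,g_2]$ lifts $-I$, so it generates $Z/(1-\theta)Z$. By \eqref{eq:sign}, $[g_1,g_3]=1$ and $[g_2,g_3]=v$.
\end{proof}

\begin{theoremA}
Let $G$ be a Lie group. Every rationally trivial $G$--bundle over $\bT^n$ is isomorphic over the $2$--skeleton to a flat bundle.
\end{theoremA}
\begin{proof}
The monodromy in $\pi_0(G)$ is finite. So the structure group reduces to an open subgroup with finitely many components, and then to a maximal compact subgroup of it. We may therefore assume that $G$ is compact. Let $W$ be a regular neighbourhood of the $2$--skeleton. As $\pi_1(W)=\Gamma$, it is enough to find a flat connection over $W$.

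Put $\fg'=[\fg,\fg]$. The homomorphism $G\to\Aut(\fg')\times G/[G^0,G^0]$ is a local isomorphism, so it suffices to find flat connections on the two induced bundles. For the second we use Lemma \ref{lem:basic}(3). The first is a bundle of semisimple Lie algebras. The simple ideals of its fibres form a finite covering of $\bT^n$, which is a disjoint union of tori, and our bundle is the direct image of a bundle of simple Lie algebras on this covering. The latter is rationally trivial. The preimage of $W$ has the homotopy type of a $2$--complex, so Proposition \ref{prop:outer} gives a flat connection over it. Take the direct image of this connection.
\end{proof}

\section{Commuting Automorphisms and Flag Manifolds}

Let $\Gamma$ act on a space $F$. A \textbf{homotopy fixed point} is a continuous equivariant map $\bR^n\to F$, or equivalently a section of the bundle $(\bR^n\times F)/\Gamma\to\bT^n$. We record three elementary observations.
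\begin{enumerate}
\item[(H1)] If $\Gamma$ acts through a homomorphism to a Lie group acting on $F$, then deforming the homomorphism does not change the bundle.
\item[(H2)] If $\Gamma$ acts through a group generated by $d$ elements, then the bundle is pulled back from a torus of dimension at most $d$, by Lemma \ref{lem:basic}(1).
\item[(H3)] Suppose $F=\prod F_i$ is a finite product whose factors are permuted by $\Gamma$. If each $F_i$ has a homotopy fixed point for its stabilizer, then $F$ has one for $\Gamma$. Indeed, choose $f_i:\bR^n\to F_i$ for one $i$ in each orbit and put $f_{\gamma i}(y)=\gamma f_i(y-\gamma)$.
\end{enumerate}

For a compact Lie algebra $\fg$, let $\cB(\fg)$ be its flag manifold, the space of pairs $(\ft,C)$ consisting of a Cartan subalgebra and a Weyl chamber in it. It is simply connected and it equals $\cB([\fg,\fg])$. The group $\pi_2(\cB(\fg))=H_2(\cB(\fg),\bZ)$ has a basis, given by the Schubert curves, which is permuted by $\Aut(\fg)$.

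\begin{theorem}\label{thm:flag}
For every homomorphism $\rho:\bZ^n\to\Aut(\fg)$, the action on $\cB(\fg)$ has a homotopy fixed point.
\end{theorem}
\begin{proof}
We use induction on $\dim\fg$, for all $n$ at once. By (H3) we may assume that $\fg$ is simple. Choose the basis so that $\rho(e_i)$ is inner for $i\ge2$. If all of these automorphisms are trivial, the bundle is pulled back from a circle and has a section. So assume that $x=\rho(e_n)$ is inner and nontrivial.

The fixed subalgebra $\fh=\fg^x$ is proper, has maximal rank and is preserved by $\Gamma$. The centralizer of $x$ in $\Aut(\fg)$ contains $\rho(\Gamma)$ and acts transitively on $\cB(\fh)$. By induction $\cB(\fh)$ has a homotopy fixed point, so the structure group of $P_\rho$ reduces to the stabilizer $N$, in this centralizer, of a point $(\ft,C)\in\cB(\fh)$. Let $T$ be the maximal torus of $\Inn(\fg)$ with Lie algebra $\ft$. Then $x\in T\subset N$, and $N/T$ is a finite group acting faithfully on $\ft$. Let $U\subset N/T$ be the image of the monodromy of the reduced bundle. Replacing $N$ by the preimage of $U$, we assume that $N/T=U$.

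\smallskip
\emph{Case 1: $\ft^U\ne0$.} Let $\fl$ be the centralizer of $\ft^U$ in $\fg$, and choose $\xi\in\ft^U$ whose centralizer is $\fl$. The group $N$ acts on $\fl'=[\fl,\fl]$, and its image in $\Aut(\fl')$ has Lie algebra $\ft\cap\fl'$. Since $\ft^U$ is central in $\fl$, this Lie algebra has no nonzero $U$--fixed vector. By Lemma \ref{lem:basic}(3) the induced $\Aut(\fl')$--bundle is flat. By induction the associated bundle with fibre $\cB(\fl)$ has a section. Now send $(\ft_1,C_1)\in\cB(\fl)$ to the chamber of $\fg$ in $\ft_1$ containing $\xi+\varepsilon\eta$, for $\eta\in C_1$ and $\varepsilon>0$ small. This is an $N$--equivariant map $\cB(\fl)\to\cB(\fg)$, and it gives the section we want.

\smallskip
\emph{Case 2: $\ft^U=0$.} The sum of the positive coroots of $\fh$ is fixed by $U$, so $\fh=\ft$. Then $\cB(\fh)$ is a point, and $\rho(\Gamma)$ is contained in $N$ and maps onto $U$. Write $x=\exp\xi$. As $x$ is regular, $\xi$ is an interior point of an alcove. For $u\in U$ we have $\xi-u\xi\in P^\vee$, so the affine map $\eta\mapsto\xi+u(\eta-\xi)$ permutes the alcoves and preserves the one containing $\xi$. The only fixed point of this action of $U$ is $\xi$. The barycentre of each orbit of vertices is fixed, so $U$ is transitive on the vertices, that is, on the nodes of the extended Dynkin diagram. Outside type $A$ this diagram is a tree with at least three nodes. Hence $\fg$ has type $A_r$, and $U$, being a subgroup of a dihedral group, is generated by two elements.

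On an element of $T^U$ the $r+1$ extended simple roots all take the same value, and their product is $1$. So $T^U$ is finite cyclic. Since $\rho(\Gamma)\cap T\subset T^U$, the group $\rho(\Gamma)$ is finite and generated by three elements. By (H2) we may assume that $n\le3$. The only obstruction to a section lies in $H^3(\bT^n,\pi_2(\cB(\fg)))$. It vanishes on a finite cover, and so is zero by Lemma \ref{lem:basic}(2).
\end{proof}

In particular, for $G$ compact and connected, the structure group of a flat bundle over a torus reduces to a maximal torus, even if its holonomy lies in no torus.

\medskip

An action of $\Gamma$ on a Lie group $L$ is \textbf{affine} if it has the form $\gamma\cdot g=c(\gamma)\,\rho(\gamma)(g)$, with $\rho:\Gamma\to\Aut(L)$ a homomorphism and $c:\Gamma\to L$ a cocycle.

\begin{proposition}\label{prop:hyper}
Let $\Gamma$ act affinely on a compact simply connected group $K$. If some hyperplane $\Gamma'$ has a fixed point, then $\Gamma$ has a homotopy fixed point.
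\end{proposition}
\begin{proof}
Write $\Gamma=\Gamma'\oplus\bZ e$. After a translation we may assume that $\Gamma'$ fixes $1$, so that it acts by automorphisms. It then also fixes $z=e\cdot1$. The centralizer $H$ of $z$ is connected, because $K$ is simply connected \cite{Borel}. Let $\mathcal O$ be the set of $\xi$ in the Lie algebra of $K$ which satisfy $\exp\xi=z$ and are conjugate into the closed fundamental alcove. Every automorphism fixing $z$ preserves $\mathcal O$. The exponential map identifies the closed alcove with the set of conjugacy classes of $K$. Hence $\mathcal O$ is nonempty and any two of its elements are conjugate, necessarily by an element of $H$. So $\mathcal O$ is an adjoint orbit in the Lie algebra $\fh$ of $H$, and it meets each closed Weyl chamber of $\fh$ exactly once. This defines a continuous $\Gamma'$--equivariant map $\cB(\fh)\to\mathcal O$.

By Theorem \ref{thm:flag} there is a $\Gamma'$--equivariant map $\ell:\bR^{n-1}\to\mathcal O$. Define $f(y,t)=\exp(t\ell(y))$ for $0\le t\le1$. Then $f$ is $\Gamma'$--equivariant and $f(y,1)=z=e\cdot f(y,0)$, so $f$ extends to a $\Gamma$--equivariant map on $\bR^n$.
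\end{proof}

\section{Commuting Elements and Flat Bundles}

We will deduce Theorem B from the following statement.

\begin{theorem}\label{thm:affine}
Every affine action of $\bZ^n$ on a connected, simply connected Lie group has a homotopy fixed point.
\end{theorem}

The main case is that of a compact simple group $K$, with centre $Z$. Consider an extension of Lie groups
$$1\to K\to E\to\Gamma\to1.$$
A splitting $s:\Gamma\to E$ is a commuting tuple lying over the basis of $\Gamma$. For two splittings we write $s\sim s'$ if the action $\gamma\cdot g=s'(\gamma)\,g\,s(\gamma)^{-1}$ on $K$ has a homotopy fixed point. Pointwise products and inverses show that this is an equivalence relation. Every affine action on $K$ arises in this way, with $E=K\rtimes_\rho\Gamma$. So we must show that all splittings are equivalent. We write $\rho$ for the conjugation action of $s$ on $K$, and we use the following moves.
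\begin{enumerate}
\item[(M1)] Splittings joined by a path of splittings are equivalent, by (H1). In particular $K$--conjugate splittings are equivalent.
\item[(M2)] Splittings which agree on a hyperplane are equivalent, by Proposition \ref{prop:hyper}.
\item[(M3)] If $n\le4$, all splittings are equivalent.
\end{enumerate}
To prove (M3), note that $K$ is $2$--connected and that affine maps act trivially on $\pi_3(K)=\bZ$, since they preserve the Cartan $3$--form. So the only obstruction lies in $H^4(\bT^n,\bZ)$. A subgroup of finite index in $\Gamma$ acts through a torus in the compact group $K\rtimes\Aut(K)$, and its action deforms to the trivial one. The obstruction therefore vanishes on a finite cover, and so it is zero.

Let $\Gamma_c\subset\Gamma$ be the image of the centre of $E$. Suppose that it contains a member $e$ of a basis, the image of a central element $\zeta$. By (M2) we can arrange that $s(e)=s'(e)=\zeta$, leaving the other generators alone. The action is then pulled back from the one given by two splittings of $E/\langle\zeta\rangle\to\Gamma/\bZ e$. By induction on $n$ we may therefore assume that $E$ is \textbf{reduced}, meaning that $\Gamma_c$ contains no primitive vector. By Lemma \ref{lem:basic}(1) this implies $n\le d$ whenever $\Gamma/\Gamma_c$ is generated by $d$ elements. To find elements of $\Gamma_c$ we use the following remark:
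\begin{equation}\label{eq:central}
\text{if $\rho(\gamma)$ is conjugation by an element $z\in K$ fixed by $\rho(\Gamma)$, then $\gamma\in\Gamma_c$.}
\end{equation}
Indeed, $z^{-1}s(\gamma)$ commutes with $K$ and with $s(\Gamma)$.

\medskip

The orthogonal groups require two lemmas.

\begin{lemma}\label{lem:witt}
Let $B$ be a nondegenerate symmetric bilinear form on a finite $\bF_2$--vector space $W$. Any two linear maps $u,u':W\to\bF_2^m$ which pull back the dot product to $B$ are joined by a sequence of such maps in which consecutive terms agree on a subspace of codimension at most one.
\end{lemma}
\begin{proof}
Both maps are injective. We use induction on the codimension of $F=\ker(u-u')$, which we may assume to be at least two. Let $w_0$ be the unique vector with $B(w_0,w)=B(w,w)$ for all $w$, and let $\mathbf 1=(1,\dots,1)$. Only $w_0$ can be mapped to $\mathbf 1$ by $u$ or $u'$. Choose $w\notin F\cup(w_0+F)$. Then neither $a=u(w)$ nor $a'=u'(w)$ lies in $S=u(F)+\bF_2\mathbf 1$.

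A vector $t\perp S$ has even weight, so $T_t(y)=y+(y\cdot t)t$ is an isometry. It fixes $u(F)$, and it fixes a subspace of codimension at most one. Hence it suffices to move $a$ to $a'$ by a product of such transvections. The vector $d=a+a'$ is orthogonal to $S$. If $d\cdot a=1$ then $T_d(a)=a'$. If $d\cdot a=0$, choose $t\perp S$ with $t\cdot a=t\cdot a'=1$. Then $T_t(a)=a+t$ and $(d+t)\cdot(a+t)=1$, so $T_{d+t}T_t(a)=a'$.
\end{proof}

\begin{lemma}\label{lem:centralizer}
Let $A:\hat\Gamma\to O(m)$ be a representation, where $\hat\Gamma$ has commutator form of rank $2k\ge2$, and let $C$ be its centralizer in $O(m)$. Then $C\subset SO(m)$, and $\Gamma$ acts on the lifts to $Spin(m)$ of each $z\in C$ by a character $\chi_z:\Gamma\to\{\pm1\}$. The homomorphism $z\mapsto\chi_z$ is trivial if $k\ge2$, and its image has order at most $4$ if $k=1$.
\end{lemma}
\begin{proof}
The group $C$ is a product of orthogonal, unitary and symplectic groups, and the orthogonal factors come from the basic summands of $A$. So $\pi_0(C)$ is generated by involutions $z$ whose $(-1)$--eigenspace $V^-$ is basic. As $\dim V^-=2^k$ is even, $C\subset SO(m)$. The homomorphism $z\mapsto\chi_z$ is locally constant, and on these generators $\chi_z=\det V^-$ by \eqref{eq:sign}. Now apply Lemma \ref{lem:reps}(3).
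\end{proof}

\begin{proposition}\label{prop:orth}
Let $K=Spin(m)$ with $m\ge5$, and suppose that $\rho(\Gamma)$ is contained in $O(m)/\{\pm I\}\subset\Aut(K)$. Then all splittings are equivalent.
\end{proposition}
\begin{proof}
Assume that $E$ is reduced. Pulling back $O(m)$ along $\rho$ gives a central extension $\hat\Gamma$, with commutator form of rank $2k$, and a representation $A:\hat\Gamma\to O(m)$. Any other splitting is $s'=cs$ for a cocycle $c:\Gamma\to K$, and it gives the representation $A'=\bar cA$ of the same group $\hat\Gamma$, where $\bar c$ is the image of $c$ in $SO(m)$. Two splittings with the same representation differ by a character $\Gamma\to\{\pm1\}$, so they are equivalent by (M2). A path of representations starting at that of a splitting lifts to a path of splittings, because $K\to SO(m)$ is a covering. By (M1) and Lemma \ref{lem:reps}(1) we may assume that $A$ and $A'$ are sums of basic representations.

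\smallskip
\emph{The case $k=0$.} Write $\hat\Gamma=\Gamma\times\{\pm1\}$. After conjugating by elements of $SO(m)$ we have $A(\gamma)=\epsilon_{u(\gamma)}$ and $A'(\gamma)=\epsilon_{u'(\gamma)}$ for linear maps $u,u':\Gamma/2\Gamma\to\bF_2^m$. Let $B$ be the pullback of the dot product by $u$. Let $u''$ be any linear map, and put $u_i=u(e_i)$ and $d_i=u_i+u''(e_i)$. Then $u''$ comes from a splitting if and only if each $d_i$ has even weight and the elements $\tilde\epsilon_{d_i}s(e_i)$ commute. By \eqref{eq:sign} the second condition is
$$u_i\cdot d_j+u_j\cdot d_i+d_i\cdot d_j=0\qquad(i\ne j).$$
So $u''$ comes from a splitting if and only if it pulls back the dot product to $B$.

If $\gamma$ reduces into the radical of $B$, then $u(\gamma)$ has even weight and $\tilde\epsilon_{u(\gamma)}$ is fixed by $\rho(\Gamma)$, so $\gamma\in\Gamma_c$ by \eqref{eq:central}. Since $E$ is reduced, $B$ is nondegenerate. Every subspace of codimension one in $\Gamma/2\Gamma$ is the image of a hyperplane. Lemma \ref{lem:witt} and (M2) now give $s\sim s'$.

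\smallskip
\emph{The cases $k=1,2$.} Choose the basis so that $e_{2k+1},\dots,e_n$ lie in the radical of the commutator form, and let $\Gamma_0$ be their span. Lifting $\Gamma_0$ to the centre of $\hat\Gamma$ and applying $A$ gives a homomorphism $\Gamma_0\to C$. By \eqref{eq:central}, the kernel of its composite with $z\mapsto\chi_z$ lies in $\Gamma_c$. By Lemma \ref{lem:centralizer}, $\Gamma/\Gamma_c$ is generated by four elements. So $n\le4$ and (M3) applies.

\smallskip
\emph{The case $k\ge3$.} Let $V$ be a basic summand of $A$ and $V'$ any basic real representation. By Lemma \ref{lem:reps}(2) they are isomorphic over a hyperplane $\Gamma'$, as complex and hence as orthogonal representations. Write $\Gamma=\Gamma'\oplus\bZ e$. Replacing $V$ by $V'$ amounts to keeping $A$ over $\Gamma'$ and multiplying the matrix over $e$ by an element $z$ which centralizes $A(\hat\Gamma')$. The commutator form has rank at least $4$ on $\Gamma'$. By Lemma \ref{lem:centralizer}, $z$ has a lift $\tilde z\in K$ commuting with $s(\Gamma')$. Replacing $s(e)$ by $\tilde zs(e)$ gives an equivalent splitting, by (M2). Doing this for each summand, we may assume that $A'=gAg^{-1}$ with $g\in O(m)$.

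It remains to see that $\det g=1$, for then (M1) applies. Lift $g$ to $\tilde g\in Pin(m)$. Then $\hat c(\gamma)=\tilde g\cdot A(\gamma)(\tilde g)^{-1}$ is a cocycle $\hat\Gamma\to K$ lying over $\bar c$. It differs from the pullback of $c$ by a homomorphism $\hat\Gamma\to\{\pm1\}$. Such a homomorphism is trivial on $-1$, which is a commutator, so $\hat c(-1)=1$. But $-I$ acts on $\tilde g$ by $\det g$, so $\hat c(-1)=\det g$.
\end{proof}

\begin{proposition}\label{prop:simple}
For every compact, simple, simply connected group $K$, all splittings are equivalent.
\end{proposition}
\begin{proof}
Assume that $E$ is reduced. Choose the basis so that $\rho(e_i)$ is inner for $i\ge2$, and let $\theta=\rho(e_1)$.

\smallskip
\noindent\emph{The case $Z^\theta=0$.} This includes $G_2$, $F_4$ and $E_8$, outer actions on $E_6$, and triality. For $i\ge2$ let $z_i\in K$ induce $\rho(e_i)$. Then $\theta(z_i)z_i^{-1}\in Z$. Since $\theta-1$ is bijective on $Z$, we can choose the $z_i$ to be fixed by $\theta$. Their commutators then lie in $Z^\theta=0$. By \eqref{eq:central}, $e_2,\dots,e_n\in\Gamma_c$, so $n\le1$ and (M3) applies.

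\smallskip
If $\rho$ is inner, choose $\zeta_i\in E$ over $e_i$ centralizing $K$, and write a splitting as $s(e_i)=A_i\zeta_i$. This identifies the splittings with the $\beta$--commuting tuples in $K$, for a fixed form $\beta$. By \eqref{eq:central} the radical of $\beta$ lies in $\Gamma_c$.

\smallskip
\noindent\emph{Inner actions on $E_6$ and $E_7$.} By Proposition \ref{prop:inner}, $\beta$ has rank at most $2$. So $n\le2$.

\smallskip
\noindent\emph{Inner actions on $SU(m)$.} Fix an irreducible $\beta$--commuting tuple $(B_i)$. By Proposition \ref{prop:svn} we can conjugate the two tuples into the form $A_i=\bigoplus_ja_{ij}B_i$ and $A'_i=\bigoplus_ja'_{ij}B_i$, with scalars $a_{ij},a'_{ij}$. Replace $A_i$ by $A_i'$ for $i=1,\dots,n$ in turn. Each intermediate tuple is a $\beta$--commuting tuple in $SU(m)$, so (M2) applies.

\smallskip
\noindent\emph{$Sp(r)$.} If $\beta=0$ then $\Gamma_c=\Gamma$ and there is nothing to prove. Otherwise deform both tuples to sums of basic quaternionic representations. By Lemma \ref{lem:reps}(2), any two of these are isomorphic over a hyperplane, as complex and hence as quaternionic representations. So (M2) allows us to replace the summands one at a time.

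\smallskip
\noindent\emph{$Spin(m)$.} Apart from triality this is Proposition \ref{prop:orth}. For $m=8$ we use that the three involutions in $\Out(K)$ are conjugate.

\smallskip
\noindent\emph{Outer actions on $SU(m)$.} Let $\theta$ be conjugation by an antiunitary operator $J$, and let $\rho(e_i)$ be conjugation by $A_i\in U(m)$ for $i\ge2$. After rescaling the $A_i$ we may assume that they commute with $J$. Their commutators are then real scalars. So they define a self--dual representation $A$ of an extension $\hat\Gamma'$ of $\Gamma'=\langle e_2,\dots,e_n\rangle$ by $\{\pm1\}$, whose commutator form has some rank $2k$. The splittings correspond to the tuples $(J',A_2',\dots,A_n')$ with the same commutation relations, such that $J'J^{-1}$ and all $A_i'A_i^{-1}$ lie in $SU(m)$. The condition on $J'J^{-1}$ can always be met by rescaling $J'$. By (M2) the equivalence class of the splitting does not depend on $J'$. By (M1) it therefore depends only on the isomorphism class of $A'$, and every self--dual representation with the same determinant as $A$ occurs.

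A summand $U\oplus\overline U$ can be deformed by twisting $U$ with characters, keeping fixed the determinant and an antiunitary operator exchanging the two halves. So we may assume that $A$ and $A'$ are sums of self--dual irreducible representations.

If $k=0$, both consist of diagonal matrices with entries $\pm1$. Take $J=J'$ to be a multiple of complex conjugation, and replace $A_i$ by $A_i'$ one at a time.

If $k\ge1$, a generator in the radical of the commutator form acts by $\pm1$ on each summand. Its matrix lies in $SU(m)$ and commutes with the whole tuple, so the generator lies in $\Gamma_c$. Hence $n=2k+1$, and (M3) settles $k=1$. For $k\ge2$ each summand is a product $U_1\otimes\dots\otimes U_k$ of self--dual pairs and has trivial determinant. It suffices to change a single factor of a single summand, say $U_1$. Take $J$ to preserve the summands, and to be a tensor product on the chosen one. Take $J'$ to differ from $J$ only on the factor $U_1\otimes U_2$, scaled so that $J'J^{-1}$ has determinant one on that factor. Each $A_i'A_i^{-1}$ is the identity except on $U_1\otimes U_2$. There it has the form $M\otimes I_2$ with $\det M=\pm1$, so it has determinant one. Thus the cocycle between the two splittings takes values in the $\rho$--invariant subgroup $SU(U_1\otimes U_2)\cong Spin(6)$, and the affine action preserves this subgroup. As $\Aut(Spin(6))=O(6)/\{\pm I\}$, Proposition \ref{prop:orth} gives a homotopy fixed point in it.
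\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
For compact groups the result follows from Proposition \ref{prop:simple} and (H3). In general the solvable radical of the group $L$ is closed, characteristic and contractible. Dividing by it gives a fibre bundle with contractible fibres between the associated bundles over $\bT^n$, and sections lift along this map. So we may assume that $L$ is semisimple.

Let the action be given by $\rho$ and $c$, and let $\rho'(\gamma)=\Inn(c(\gamma))\rho(\gamma)$. Then $\rho$ and $\rho'$ are homomorphisms to the real algebraic group $\Aut(L)$. An element of this group has a Jordan decomposition $g=g_eg_hg_u$ into elliptic, hyperbolic and unipotent parts, which commute with everything that commutes with $g$. Applying the path $g_eg_h^tg_u^t$ to the generators deforms $\rho$ and $\rho'$ to homomorphisms with relatively compact images. Conjugating along paths in $\Inn(L)$, we then move both images into one maximal compact subgroup $M$. Since $L\to\Inn(L)$ is a covering, the cocycle $c$ can be deformed along with $\rho$ and $\rho'$. By (H1) we may thus assume that the action preserves the preimage $L_1\subset L$ of $M\cap\Inn(L)$. This subgroup is a deformation retract of $L$, so it is connected and simply connected, and its Lie algebra is compact. Its quotient by its radical is compact. By the cases already treated, $L_1$ has a homotopy fixed point.
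\end{proof}

\begin{theoremB}
Let $G$ be a Lie group and $X$ a connected CW--complex with $\pi_1(X)\cong\bZ^n$. Two flat $G$--bundles over $X$ are isomorphic if and only if they are isomorphic over the $2$--skeleton.
\end{theoremB}
\begin{proof}
Let $\rho,\rho':\Gamma\to G$ be the holonomies, and let $Y$ be the $2$--skeleton of the universal cover $\tilde X$. An isomorphism over the $2$--skeleton is a map $f:Y\to G$ with
$$f(\gamma y)=\rho'(\gamma)f(y)\rho(\gamma)^{-1}.$$
Conjugating $\rho'$, we may assume that $f(y_0)=1$ at a base point $y_0$. Since $Y$ is simply connected, $f$ lifts to a map $\tilde f$ into the universal cover $L$ of $G^0$, with $\tilde f(y_0)=1$. Put $c(\gamma)=\tilde f(\gamma y_0)$, and let $\rho(\gamma)$ act on $L$ by the lift of conjugation. Uniqueness of lifts gives $\tilde f(\gamma y)=c(\gamma)\,\rho(\gamma)(\tilde f(y))$. So $c$ is a cocycle, and the resulting affine action on $L$ covers the action $g\mapsto\rho'(\gamma)g\rho(\gamma)^{-1}$ on $G^0$. By Theorem \ref{thm:affine} there are equivariant maps
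$$\tilde X\to\bR^n\to L\to G,$$
and their composite is an isomorphism of bundles over $X$. The converse is obvious.
\end{proof}

\begin{proof}[Proof of Theorem C]
The universal cover of $G$ is $K_1\times\dots\times K_t\times\bR^a$. The obstruction class of a flat bundle over $X$ is the pullback of the form $\beta$ given by the commutators of lifts of the holonomy, and this form takes values in $\pi_1([G,G])$. Its components are admissible by Proposition \ref{prop:inner}. Conversely, if the components of such a form $\beta$ are admissible, that proposition gives a $\beta$--commuting tuple in $\prod K_j$, and its image in $G$ commutes. The map $H^2(\bZ^n,\pi_1(G))\to H^2(X,\pi_1(G))$ is injective, and the obstruction class determines a bundle over the $2$--skeleton. Now apply Theorem B.
\end{proof}

So for $G$ compact and connected, two components of $\Rep(\bZ^n,G)$ have the same image under $\Psi^G_{\bT^n}$ if and only if they have the same commutator form. In low dimensions the image of this map has a simple description.

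\begin{corollary}\label{cor:four}
Let $G$ be compact and connected. For $n\le4$, a $G$--bundle over $\bT^n$ is flat if and only if its real characteristic classes vanish. For $n\ge5$ this fails when $G=SU(2)$.
\end{corollary}
\begin{proof}
By Theorem A, a bundle with vanishing real classes is isomorphic to a flat bundle over the $2$--skeleton, and hence over the $3$--skeleton. The remaining obstruction lies in the torsion--free group $H^4(\bT^n,\pi_3(G))$. It is detected by the classes $p$ of the simple factors, so it vanishes.

For the second statement, pull back the nontrivial $SU(2)$--bundle over $S^5$ by the map $\bT^5\to S^5$ collapsing the $4$--skeleton. The result is nontrivial, because the attaching map of the top cell becomes null after one suspension. It is rationally trivial and it is trivial over the $2$--skeleton, so by Theorem B it is not flat. The same holds for its pullback to $\bT^n$ for $n\ge5$.
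\end{proof}

\begin{example}
The number of alternating forms of rank $2k$ on $\bF_q^n$ is
$$N_q(n,k)=\binom{n}{2k}_q\,q^{k(k-1)}\prod_{i=1}^k(q^{2i-1}-1),$$
where $\binom{n}{2k}_q$ is the Gaussian binomial coefficient. By Theorem C the number of flat $G$--bundles over $\bT^n$ is $\sum_{k\le r}N_2(n,k)$ for $G=SO(2r+1)$, and $\sum_{2^k\mid2r}N_2(n,k)$ for $G=PSp(r)$. For the adjoint groups of types $E_6$ and $E_7$ it is
$$1+\frac{(3^n-1)(3^{n-1}-1)}{8}\qquad\text{and}\qquad1+\frac{(2^n-1)(2^{n-1}-1)}{3}$$
respectively.
\end{example}

\begin{example}\label{ex:sharp}
Suppose that $u\in H^2(X,\bZ)$ is a torsion class with $u^2\ne0$. Then $u$ is the Chern class of a flat line bundle $\mathcal L$. The flat $SU(2)$--bundle $\mathcal L\oplus\mathcal L^{-1}$ is trivial over the $2$--skeleton, but it has $c_2=-u^2\ne0$. One such $X$ is a $5$--dimensional lens space with fundamental group $\bZ/3\bZ$. Another is the nilmanifold $Y\times Y$, where $Y$ is the circle bundle over $\bT^2$ with Euler number $3$. Here we take $u=w\times1+1\times w$, with $w\in H^2(Y,\bZ)$ of order $3$. So in Theorem B we can neither allow torsion in the fundamental group nor replace abelian by nilpotent.
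\end{example}

\end{document}
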